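\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\nin}{\noindent}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\comp}{comp}

\begin{document}

\title{Global hyperbolicity of elliptic domains\\ via the Cayley transform}
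\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximal invariant cone of a simple hermitian Lie algebra defines a
biinvariant causal structure on every corresponding connected Lie group~$G$.
Hedicke and Neeb proved that the basic component $G^{se}(0)$ of the set
$G^{se}$ of stably elliptic elements is globally hyperbolic. We give a short
proof that applies to all of $G^{se}$. It rests on one estimate for the length
of causal curves, obtained by differentiating a Cayley transform.

For groups of tube type we add a short proof of their description of
$G^{se}(0)$ by compact order intervals.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected Lie group whose Lie algebra $\g$ is simple hermitian.
An element $g\in G$ is {\it elliptic} if the powers $\Ad(g)^n$, $n\in\Z$,
form a bounded set, and {\it stably elliptic} if all nearby elements are
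elliptic. The connected components of the open set $G^{se}$ of stably
elliptic elements are the {\it elliptic domains} of~$G$. The maximal
invariant cone $W^{\max}\subseteq\g$ turns $G$ into a causal manifold, and
the main theorem of Hedicke and Neeb asserts that the basic elliptic domain
$G^{se}(0)$ is globally hyperbolic: it contains no causal loops and its
causal intervals are compact (\cite[Thm.~6.1]{HN26}). We give a direct proof
of this theorem, valid for every elliptic domain (Theorem~\ref{thm:main}).
The extension is not formal, since elliptic domains need not be central
translates of one another (\cite[\S 4]{HN26}).

For the symplectic group, the question was raised in
\cite[Question~J.5]{ABP22} and answered by Hedicke \cite{He22}. The general
proof in \cite{HN26} follows the same plan. It first shows that the causal
curves $t\mapsto\exp(tx)g$ leave $G^{se}(0)$ in finite time. This uses a
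properness theorem, the Guichardet--Wigner quasimorphism, and the
classification of nilpotent elements in $W^{\max}$. A homotopy argument and
the limit curve theorem of \cite{Mi19} then show that causally related points
are joined by such a curve.

We need none of these steps. Write a causal curve in $G^{se}$ as
$\gamma=pkp^{-1}$, where $k$ is a curve in $K$ and the logarithmic derivative
$\delta p$ lies in $\fp$, for a Cartan decomposition $\g=\fk\oplus\fp$.
Causality means that
\[ w=\delta k+(\Ad(k)^{-1}-\one)\delta p\in W^{\max}. \]
The $\fk$-component of $w$ forces the Cayley transform of $\Ad(k)|_\fp$ to
increase. This bounds both $\int|w|$ and the inverse of $\Ad(k)^{-1}-\one$
on~$\fp$. The $\fp$-component of $w$ then bounds the length of~$p$. So causal
curves with given endpoints have bounded length and stay in a compact subset
of $G^{se}$.

Several ingredients come from earlier work. The polar decomposition of
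$G^{se}$ and the monotonicity of its $K$-component appear in
\cite[\S\S 2.3, 5.5]{HN26}, and time functions built from rotation angles
appear in \cite{He22,HN26}. The monotonicity of these angles goes back to
Krein (see \cite{Ek90}). Controlling length by a time function is the idea
behind steep time functions (\cite{BS18}). What we add is the observation
that the Cayley transform and the $\fp$-component of $w$ provide such a
control explicitly. No result of \cite{He22,HN26} is assumed below.

The paper is organized as follows. Section~\ref{sec:2} describes $G^{se}$ and
$G^{se}(0)$ in terms of the action of $K$ on~$\fp$. Section~\ref{sec:3}
contains the length estimate and completes the proof of the main theorem.
Section~\ref{sec:4} is a complement, not needed for that proof. It treats
simply connected groups of tube type, for which \cite[\S 5.4]{HN26} also
characterizes $G^{se}(0)$ by compact order intervals
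(Theorem~\ref{thm:tube}).

\medskip
\nin{\bf Notation:}
\begin{itemize}
\item $\theta$ is a Cartan involution of $\g$ with eigenspaces $\fk$ and
$\fp$, and $w=w_\fk+w_\fp$ is the decomposition of $w\in\g$. We put
$K:=\exp\fk$ and $o:=eK\in G/K$.
\item $\langle x,y\rangle:=-\tr(\ad x\ad\theta y)$ is an $\Ad(K)$-invariant
scalar product on $\g$, with norm $|\cdot|$. Lengths in $G$, $K$ and $G/K$
refer to the resulting left invariant Riemannian metrics. These are complete,
so closed balls are compact.
\item $\delta\gamma:=\gamma^{-1}\gamma'$ is the left logarithmic derivative
of a curve $\gamma$ in $G$.
\item $M^\circ$ is the interior of a set $M$, and $Z_G(g)$ is the centralizer
of~$g$.
\end{itemize}

\section{Stably elliptic elements of hermitian Lie groups}\label{sec:2}

In this section we express everything we need through the action of $K$
on~$\fp$. We use two classical facts.
\begin{itemize}
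\item[(F1)] The map $\fp\times K\to G$, $(v,k)\mapsto\exp(v)k$, is a
diffeomorphism, $K$ contains the center of $G$, and $\Ad(K)$ is compact
(\cite[Thm.~VI.1.1]{Hel78}).
\item[(F2)] $G/K$ is complete, simply connected and nonpositively curved.
Hence $v\mapsto\exp(v).o$ does not decrease distances
(\cite[\S I.13]{Hel78}), and a group of isometries with a bounded orbit has a
fixed point (\cite[Cor.~II.2.8]{BH99}).
\end{itemize}
In particular, the elliptic elements are the conjugates of elements of~$K$.

\subsection{The isotropy representation}

As $\g$ is hermitian, the center of $\fk$ is spanned by an element $z$ for
which $J:=\ad z|_\fp$ is a complex structure. Note that
$\theta=e^{\pi\ad z}$. We regard $\fp$ as a complex Hilbert space, with $i$
acting as $J$, and put
\[ U(k):=\Ad(k)|_\fp\quad(k\in K),\qquad
   R(x):=-J\ad x|_\fp\quad(x\in\fk). \]
Then $U(k)$ is unitary, $R(x)$ is hermitian, $R(z)=\one$ and
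$U(\exp x)=e^{iR(x)}$. The linear map $R$ is injective, because its kernel
is a proper ideal of~$\g$.

Let $\ft\subseteq\fk$ be maximal abelian, and let $\Delta_p^+$ be the set of
roots $\alpha$ of $(\g_\C,\ft_\C)$ with $i\alpha(z)=1$. For $x\in\ft$, the
eigenvalues of $R(x)$ are the numbers $i\alpha(x)$, $\alpha\in\Delta_p^+$.

\begin{defn}
(a) The {\it maximal cone} $W^{\max}$ is the pointed closed convex
$\Ad(G)$-invariant cone that meets $\ft$ in
$\{x: i\alpha(x)\geq0\text{ for all }\alpha\in\Delta_p^+\}$
(see \cite{Vi80,Ne99}). Since $\fk=\Ad(K)\ft$, we have
\begin{equation}\label{eq:Wk}
W^{\max}\cap\fk=\{x\in\fk: R(x)\geq0\}.
\end{equation}

\nin(b) As in \cite{HN26}, the {\it basic elliptic domain} is
$G^{se}(0):=\exp(\Ad(G)\ft^{se}(0))$, where $\ft^{se}(0)\subseteq\ft$ is
defined by $0<i\alpha(x)<2\pi$ for all $\alpha\in\Delta_p^+$. Equivalently,
it consists of the conjugates of the elements of $\exp(\fk^{se}(0))$, where
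\[ \fk^{se}(0):=\{x\in\fk: 0<R(x)<2\pi\}. \]

\nin(c) We put $K^{se}:=\{k\in K:\one-U(k)\text{ is invertible}\}$.
\end{defn}

\subsection{The polar decomposition}

If $p$ is a curve in $G$, $k$ is a curve in $K$ and $\gamma=pkp^{-1}$, then
the product rule gives
\begin{equation}\label{eq:der}
\Ad(p)^{-1}\delta\gamma=\delta k+(\Ad(k)^{-1}-\one)\delta p .
\end{equation}
The next proposition is a special case of results in
\cite[\S\S 2, 3]{HN26}. In our setting it has a brief proof.

\begin{prop}\label{prop:polar}
{\rm(a)} The map $\phi(v,k):=\exp(v)k\exp(-v)$ is a diffeomorphism from
$\fp\times K^{se}$ onto $G^{se}$.

\nin{\rm(b)} $G^{se}(0)$ is a connected component of $G^{se}$.
\end{prop}

\begin{proof}
(a) {\bf Injectivity:} Since $k\exp(v).o=\exp(U(k)v).o$, an element of
$K^{se}$ fixes only~$o$. So $\exp(v).o$ is the only fixed point of
$\phi(v,k)$. It determines $v$, and hence~$k$.

\nin{\bf Regularity:} Let $(v,k)$ be a curve in $\fp\times K^{se}$, put
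$p=\exp v$, and suppose that \eqref{eq:der} vanishes at $t=0$. Its
$\fp$-component gives $(\delta p)_\fp(0)=0$, so $v'(0)=0$ by (F1). Then
$\delta k(0)=0$ as well. By equality of dimensions, $\phi$ is a local
diffeomorphism.

\nin{\bf Image:} The image is open and consists of elliptic elements, so it
lies in $G^{se}$. By (F1), it is the set of all conjugates of elements of
$K^{se}$. Any other elliptic element is conjugate to some $k\in K$ fixing a
non-zero $v\in\fp$. As $\ad v$ is symmetric and non-zero, the powers
$\Ad(k)^ne^{nt\ad v}$ of $\Ad(k\exp tv)$ are unbounded for every $t\neq0$.
Thus $k\notin G^{se}$.

\nin(b) For $x\in\fk^{se}(0)$, we have $\exp x\in K^{se}$ and
$R(x)=-i\log U(\exp x)$, with arguments taken in $(0,2\pi)$. As $R$ is
injective, $\exp$ is an immersion on $\fk^{se}(0)$, so $\exp(\fk^{se}(0))$ is
open in $K^{se}$. It is also closed in $K^{se}$, because $\fk^{se}(0)$ is
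bounded and $R(x)$ has the eigenvalue $0$ or $2\pi$ on its boundary. It is
connected because $\fk^{se}(0)$ is convex. Now apply (a) to
$G^{se}(0)=\phi(\fp\times\exp(\fk^{se}(0)))$.
\end{proof}

\section{The global hyperbolicity of $G^{se}$}\label{sec:3}

In this section we prove the main theorem. Let $W\subseteq W^{\max}$ be any
closed convex $\Ad(G)$-invariant cone; the case treated in \cite{HN26} is
$W=W^{\max}$.

A smooth curve $\gamma$ in $G$ is {\it causal} if $\delta\gamma$ takes values
in~$W$. Since $0\in W$, a concatenation of causal curves becomes a causal
curve after reparametrization. For an open subset $\Omega\subseteq G$ and
$g\in\Omega$, let $J^+(g)$ be the set of endpoints of causal curves in
$\Omega$ starting at~$g$, and let $J^-(g)$ be the set of initial points of
those ending at~$g$. We call $\Omega$ {\it globally hyperbolic} if all closed
causal curves in $\Omega$ are constant and $J^+(g)\cap J^-(h)$ is compact for
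all $g,h\in\Omega$.

\begin{thm}\label{thm:main}
For every connected Lie group $G$ with simple hermitian Lie algebra, $G^{se}$
is globally hyperbolic. Hence so is each of its connected components, and in
particular $G^{se}(0)$.
\end{thm}

\subsection{Two lemmas on invariant cones}

\begin{lem}\label{lem:cone}
There exists $c>0$ such that every $w\in W$ satisfies
\[ R(w_\fk)\geq0\qquad\text{and}\qquad |w|\leq c\tr R(w_\fk). \]
\end{lem}

\begin{proof}
As $\theta=e^{\pi\ad z}$ preserves $W$, we have
$w_\fk=\frac12(w+\theta w)\in W$, so $R(w_\fk)\geq0$ by \eqref{eq:Wk}. If
$\tr R(w_\fk)=0$, then $w_\fk=0$. Thus $-w=\theta w\in W$, and $w=0$ because
$W$ is pointed. So $\tr R(w_\fk)$ has a positive lower bound on the compact
set of unit vectors in~$W$.
\end{proof}

The second lemma is a form of the known fact that invariant cones are Lie
semialgebras (\cite{HHL89}). Its proof absorbs a bracket term by a
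conjugation, a device familiar from the Kashiwara--Vergne method
(cf.~\cite{Ro86}).

\begin{lem}\label{lem:local}
If $x\colon[0,1]\to\g$ is smooth, $x(0)=0$ and $\exp x$ is causal, then
$x(1)\in W$.
\end{lem}

\begin{proof}
The formula for the differential of $\exp$ reads
\[ \delta(\exp x)=\frac{\one-e^{-\ad x}}{\ad x}\,x'=x'+[u,x],\qquad
   \text{where}\quad u:=\sum_{n\geq0}\frac{(-\ad x)^n}{(n+2)!}\,x'. \]
Let $a\colon[0,1]\to G$ solve $\delta a=u$. Then
$(\Ad(a)x)'=\Ad(a)\delta(\exp x)\in W$. Integration gives
$\Ad(a(1))x(1)\in W$, and hence $x(1)\in W$.
\end{proof}

\subsection{The length of causal curves}

For $k\in K^{se}$, we consider the operators
\[ D(k):=(\one-U(k))^{-1}\qquad\text{and}\qquad Y(k):=i(2D(k)-\one). \]
Here $Y(k)$ is the Cayley transform of $U(k)$. It is hermitian, with the
eigenvalue $-\cot(\vartheta/2)$ wherever $U(k)$ has the eigenvalue
$e^{i\vartheta}$. Unitarity of $U=U(k)$ implies
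\begin{equation}\label{eq:D}
DU=(U^{-1}-\one)^{-1}=-D^*\qquad\text{and}\qquad DD^*\geq\tfrac14 .
\end{equation}
By Proposition~\ref{prop:polar}(a), the formula $\tau(qkq^{-1}):=\tr Y(k)$,
for $q\in G$ and $k\in K^{se}$, defines a smooth function $\tau$ on $G^{se}$.

\begin{prop}\label{prop:length}
{\rm(a)} Every non-constant causal curve $\gamma\colon[0,1]\to G^{se}$
satisfies $\tau(\gamma(1))>\tau(\gamma(0))$.

\nin{\rm(b)} For $g\in G^{se}$ and $T\geq0$, there exist a compact set
$Q\subseteq G^{se}$ and $L\geq0$ such that every causal curve
$\gamma\colon[0,1]\to G^{se}$ with $\gamma(0)=g$ and
$\tau(\gamma(1))\leq\tau(g)+T$ lies in $Q$ and has length at most~$L$.
\end{prop}

\begin{proof}
{\bf Step 1:} Separating the components. Proposition~\ref{prop:polar}(a)
gives smooth curves $p$ in $G$ and $k$ in $K^{se}$ with $\gamma=pkp^{-1}$,
whose initial points $p_0$ and $k_0$ depend only on $\gamma(0)$. Let $b$ be
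the curve in $K$ with $b'b^{-1}=-(\delta p)_\fk$ and $b(0)=e$. Then
$\delta(pb)=\Ad(b)^{-1}(\delta p)_\fp$. Replacing $(p,k)$ by
$(pb,b^{-1}kb)$, we may therefore assume that $\delta p\in\fp$. By
\eqref{eq:der}, the curve $w:=\Ad(p)^{-1}\delta\gamma$ in $W$ has the
components
\begin{equation}\label{eq:split}
w_\fk=\delta k\qquad\text{and}\qquad w_\fp=(U(k)^{-1}-\one)\delta p .
\end{equation}

\nin{\bf Step 2:} The $\fk$-component. Write $U,D,Y$ for the values along
$k$, and put $R:=R(w_\fk)$, so that $R\geq0$ by Lemma~\ref{lem:cone}. From
$U'=iUR$, $D'=DU'D$ and \eqref{eq:D} we obtain
\begin{equation}\label{eq:Y}
Y'=-2DURD=2D^*RD\geq0 .
\end{equation}
Taking traces, and using \eqref{eq:D} and Lemma~\ref{lem:cone} again, we find
\begin{equation}\label{eq:tau}
(\tau\circ\gamma)'=2\tr(RDD^*)\geq\tfrac12\tr R\geq\frac{|w|}{2c}.
\end{equation}
This proves (a). Under the assumptions of (b), it gives
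$\int_0^1|w|\,dt\leq2cT$. Moreover, $Y-Y(k_0)$ is positive semidefinite by
\eqref{eq:Y} and has trace at most $T$. Hence its norm is at most $T$, and
\[ \|D\|=\tfrac12\|\one-iY\|\leq M:=\tfrac12\big(1+\|Y(k_0)\|+T\big). \]

\nin{\bf Step 3:} The $\fp$-component. By \eqref{eq:split} and \eqref{eq:D},
$\delta p=-D^*w_\fp$. Thus $|\delta p|\leq M|w|$, while $|\delta k|\leq|w|$.
So $p$ stays in the closed ball $P\subseteq G$ of radius $2cTM$ around~$p_0$.
The curve $k$ stays in the set $C$ of those $m$ in the closed ball of radius
$2cT$ around $k_0$ in $K$ for which $|v|\leq M|v-U(m)v|$ for all $v\in\fp$.
This set is compact and contained in $K^{se}$. As $\delta\gamma=\Ad(p)w$,
assertion (b) holds with
\[ Q:=\{qmq^{-1}: q\in P,\ m\in C\}\qquad\text{and}\qquad
   L:=2cT\max_{q\in P}\|\Ad(q)\|. \qedhere \]
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
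Closed causal curves in $G^{se}$ are constant by
Proposition~\ref{prop:length}(a). Let $g,h\in G^{se}$ with
$J^+(g)\cap J^-(h)\neq\emptyset$, and take $Q$ and $L$ from
Proposition~\ref{prop:length}(b) for $T=\tau(h)-\tau(g)$.

Choose a closed ball $V\subseteq\g$ around $0$, so small that $\exp$ is a
diffeomorphism on a neighborhood of $V$ and $Q\exp(V)\subseteq G^{se}$.
Choose $n\geq1$ such that $\exp(V)$ contains the closed ball of radius $L/n$
around~$e$. By Lemma~\ref{lem:local}, a causal curve of length at most $L/n$
that starts at $q$ ends in $q\exp(W\cap V)$. Consider the compact set
\[ \mathcal P:=\{(g_0,\dots,g_{2n})\in Q^{2n+1}: g_0=g,\ g_{2n}=h,\
   g_{j-1}^{-1}g_j\in\exp(W\cap V)\text{ for all }j\}. \]
We claim that $J^+(g)\cap J^-(h)$ is the image of $\mathcal P$ under the
projection to $g_n$, and hence compact.

Any $q\in J^+(g)\cap J^-(h)$ lies on a causal curve in $G^{se}$ from $g$
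to~$h$. This curve lies in $Q$ and has length at most~$L$. Cutting the parts
before and after $q$ into $n$ arcs of equal length each, we obtain a point of
$\mathcal P$ with $g_n=q$. Conversely, for a point of $\mathcal P$, write
$g_j=g_{j-1}\exp(x_j)$ with $x_j\in W\cap V$. The causal curves
$g_{j-1}\exp(tx_j)$, $0\leq t\leq1$, lie in $Q\exp(V)\subseteq G^{se}$ and
lead from $g$ through $g_n$ to~$h$. This proves the claim.

Finally, a causal curve in $G^{se}$ stays in one connected component, and
$G^{se}(0)$ is such a component by Proposition~\ref{prop:polar}(b).
\end{proof}

\begin{rem}
The proof applies unchanged to Lipschitz curves with $\delta\gamma\in W$
almost everywhere. The description by $\mathcal P$ then shows that they
define the same causal intervals as smooth curves.
\end{rem}

\section{Compact order intervals for groups of tube type}\label{sec:4}

In this section $G$ is simply connected, $\g$ is of tube type, and
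$W=W^{\max}$. We reprove the second description of $G^{se}(0)$ given in
\cite[\S 5.4]{HN26}. As there, we use a monotone function coming from the
Iwasawa decomposition, a reduction to $\fsl_2(\R)$, and the invariance of
order intervals under centralizers. We do without the quasimorphism and the
order on the flag manifold.

Let $S$ be the closure of the semigroup $\langle\exp W\rangle$ generated by
$\exp W$. We write $g\preceq g'$ if $g^{-1}g'\in S$. This relation is closed,
transitive and biinvariant. We put
\[ [e,s]:=S\cap sS^{-1},\qquad
   \comp(S):=\{s\in S:[e,s]\text{ is compact}\},\qquad
   \zeta:=\exp(2\pi z). \]
The element $\zeta$ is central because $\Ad(\zeta)=\one$.

\begin{thm}\label{thm:tube}
$\comp(S)^\circ=G^{se}(0)=S^\circ\cap\zeta(S^\circ)^{-1}$.
\end{thm}

\subsection{A monotone function}

We use the following structure theory. There are commuting $\theta$-invariant
subalgebras $\fs_1,\dots,\fs_r\cong\fsl_2(\R)$ whose sum $\fs$ contains a
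maximal abelian subspace $\fa\subseteq\fp$ (\cite[\S VIII.7]{Hel78}), and for
tube type we have $z\in\fs$ (\cite{KW65}, \cite[Prop.~5.2]{MNO23}). Write
$z=\sum_jz_j$ with $z_j\in\fs_j$. We identify each $\fs_j$ with $\fsl_2(\R)$
so that $z_j$ and a generator $h_j$ of $\fa\cap\fs_j$ correspond to
\[ z_0:=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix}\qquad\text{and}\qquad
   h_0:=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \]
The element $h:=\sum_jh_j$ is conjugate to $iz$ in $\fs_\C$. So the
eigenspaces of $\ad h$ give an orthogonal decomposition
$\g=\g_{-1}\oplus\g_0\oplus\g_1$, with $z\in\g_{-1}+\g_1$. We choose an
Iwasawa decomposition $G=KAN$ with $\g_1\subseteq\fn\subseteq\g_0+\g_1$.

The functional $\ell(x):=\langle z,x\rangle/|z|^2$ is a positive multiple of
$\tr R(x_\fk)$, so $\ell\geq0$ on $W$ by Lemma~\ref{lem:cone}. The simply
connected group $K$ is the product of $\exp(\R z)\cong\R$ and a compact
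semisimple group. Hence $\ell|_\fk$ integrates to a proper homomorphism
$\chi\colon K\to\R$. We extend it to $G$ by $\chi(kan):=\chi(k)$.

The following lemma is known (see \cite[\S 5.2]{HN26}, and \cite{Ol82,Ne90}
for the underlying globality theorem). We include the argument.

\begin{lem}\label{lem:chi}
If $g\preceq g'$, then $\chi(g)\leq\chi(g')$.
\end{lem}

\begin{proof}
For $x=x_{-1}+x_0+x_1$ with $x_\lambda\in\g_\lambda$, put
\[ \omega(x):=2\ell(x_{-1})=\lim_{t\to\infty}2e^{-t}\ell(e^{-t\ad h}x). \]
Then $\omega\geq0$ on $W$ and $\omega=0$ on $\fa+\fn$. For $x\in\fk$, we have
$\theta x_{-1}=x_1$ and $\ell(x_0)=0$, so that $\omega(x)=\ell(x)$. Thus
$\omega=d\chi(e)$. For $w\in W$ and $g=kan$, it follows that
\[ \frac{d}{dt}\Big|_{t=0}\chi(\exp(tw)g)=\omega(\Ad(k)^{-1}w)\geq0. \]
Therefore $\chi(sg)\geq\chi(g)$ for all $s\in S$ and $g\in G$.
\end{proof}

\subsection{Intervals below $\zeta$}

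Let $H:=\widetilde{\rm SL}_2(\R)$, and let $B\subseteq H$ be the integral
subgroup of the upper triangular subalgebra. The map $t\mapsto\exp(tz_0)B$
identifies $\R$ with $H/B$, the universal cover of the projective line
$\R/2\pi\Z$. The group $H$ acts on it by increasing maps, and $\exp(tz_0)$ is
the translation by~$t$. The element $\exp(\sigma h_0)$ fixes $\pi\Z$
pointwise and multiplies $\tan(t/2)$ by $e^{-\sigma}$. This has two
consequences.
\begin{itemize}
\item[(H1)] An interval of length $<2\pi$ has arbitrarily short images
under~$H$.
\item[(H2)] Let $\eps>0$ and $T<2\pi$. If $|\sigma|$ is large enough, then
$\exp(\sigma h_0)$ maps some interval of length $\eps$ onto one of length
$>T$.
\end{itemize}
Let $\iota\colon H^r\to G$ integrate the inclusion of~$\fs$. Since
$\iota(B^r)\subseteq AN$ and the $\fs_j$ are mutually orthogonal,
\begin{equation}\label{eq:chi}
\chi(\iota(g_1,\dots,g_r))=\sum_j\lambda_j\,(g_j.0),\qquad
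\lambda_j:=\ell(z_j)=|z_j|^2/|z|^2>0 .
\end{equation}

\begin{prop}\label{prop:interval}
For $0<T<2\pi$, the interval $[e,\exp(Tz)]$ is compact.
\end{prop}

\begin{proof}
Fix $\eps>0$ with $T':=T+\eps<2\pi$, and let $e\preceq g\preceq\exp(Tz)$.
Then
\[ g\exp(\eps z)\preceq\exp(T'z)\preceq\exp(T'z)g. \]
Write $g=kak'$ with $k,k'\in K$, $a=\iota(a_1,\dots,a_r)$ and
$a_j=\exp(\sigma_jh_0)$. As $K$ commutes with $\exp(\R z)$, we get
$a\exp(\eps z)\preceq\exp(T'z)a$. Multiply this relation by
$\iota(q_1,\dots,q_r)$ on the left and by $\exp(tz)$ on the right.
Lemma~\ref{lem:chi} and \eqref{eq:chi} yield
\[ \sum_j\lambda_j\Big(q_j.(a_j.t+T')-q_j.\big(a_j.(t+\eps)\big)\Big)\geq0
   \qquad\text{for all }q_j\in H,\ t\in\R. \]
Fix $t$ and an index $m$, and put $q_m:=e$. For $j\neq m$, the $j$-th bracket
is at most the length of $q_j.[a_j.t,\,a_j.t+T']$, which (H1) makes
arbitrarily small. Hence $a_m.(t+\eps)\leq a_m.t+T'$ for all~$t$. By (H2),
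$|\sigma_m|$ is bounded independently of~$g$.

In $g=(kk')(k'^{-1}ak')$, the second factor therefore ranges in a compact
set. Since $0\leq\chi(g)\leq T$, the number
$\chi(kk')=\chi(g)-\chi(k'^{-1}ak')$ is bounded. As $\chi|_K$ is proper, the
closed set $[e,\exp(Tz)]$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
Put $\Omega:=G^{se}(0)$ and $I:=S^\circ\cap\zeta(S^\circ)^{-1}$.

\nin{\bf Step 1:} $\Omega\subseteq I$. The set $\Omega$ is open and contained
in $\exp W$, so $\Omega\subseteq S^\circ$. Since $x\mapsto2\pi z-x$ preserves
$\fk^{se}(0)$, we also have $\Omega=\zeta\Omega^{-1}$.

\nin{\bf Step 2:} $I\subseteq\comp(S)^\circ$. If $s\in I$, then
$s^{-1}\zeta\in S^\circ$, so $s\preceq\exp(Tz)$ for some $T\in(0,2\pi)$. By
Proposition~\ref{prop:interval}, $[e,s]$ is compact. As $I$ is open, the
inclusion follows.

\nin{\bf Step 3:} $E:=S^\circ\cap\comp(S)$ is contained in $G^{se}$. Let
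$s\in E$. Choose $\eps\in(0,2\pi)$ such that $m:=\exp(\eps z)$ satisfies
$u:=m^{-1}s\in S^\circ$. For $q\in Z_G(s)$, the element $q^{-1}mq$ lies in
the compact set $[e,s]$. Writing $q.o=\exp(v).o$ with $v\in\fp$, we obtain
from (F2) that
\[ |e^{i\eps}-1|\,|v|\leq d(mq.o,\,q.o)=d(q^{-1}mq.o,\,o) \]
is bounded independently of~$q$. So $Z_G(s)$ has a bounded orbit in $G/K$,
hence a fixed point. Thus $s$ is conjugate to an element $k$ with
$Z_G(k)\subseteq K$. Then $k\in K^{se}$, and $s\in G^{se}$ by
Proposition~\ref{prop:polar}(a).

\nin{\bf Step 4:} $\comp(S)^\circ\subseteq E\subseteq\Omega$. The first
inclusion is clear. For the second, let $s=mu\in E$ be as in Step~3. The open
set $S^\circ\cap u\Omega^{-1}$ contains $u\exp(-tz)$ for small $t>0$, so it
meets $\langle\exp W\rangle$. As $\Omega\subseteq\exp W$, it follows that
$u\in\langle\exp W\rangle$. Hence there is a path from $m\in\Omega$ to $s$
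whose points $s'$ satisfy $m\preceq s'\preceq s$. These points lie in
$mS\subseteq S^\circ$ and satisfy $[e,s']\subseteq[e,s]$, so the path runs in
$E\subseteq G^{se}$. Since $\Omega$ is a connected component of $G^{se}$, we
conclude that $s\in\Omega$.
\end{proof}

\section{Perspectives}

\begin{prob}
Lemma~\ref{lem:local} holds for invariant cones in any Lie algebra, whereas
Lemma~\ref{lem:cone} uses that $\theta$ is inner and that $\fk$ acts
faithfully on~$\fp$. For which non-semisimple groups with a pointed
generating invariant cone are the elliptic domains globally hyperbolic?
\end{prob}

\begin{prob}
In the setting of Section~\ref{sec:4}, the basic domain is an open order
interval. Is there a description in terms of $\preceq$ for those elliptic
domains that are not central translates of it?
\end{prob}

\begin{thebibliography}{MNO23}

\bibitem[ABP22]{ABP22} Abbondandolo, A., G. Benedetti, and L. Polterovich,
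{\it Lorentz--Finsler metrics on symplectic and contact transformation
groups}, arXiv:2210.02387.

\bibitem[BS18]{BS18} Bernard, P., and S. Suhr, {\it Lyapounov functions of
closed cone fields: from Conley theory to time functions}, Comm. Math. Phys.
{\bf 359} (2018), 467--498.

\bibitem[BH99]{BH99} Bridson, M. R., and A. Haefliger, ``Metric Spaces of
Non-Positive Curvature,'' Springer, 1999.

\bibitem[Ek90]{Ek90} Ekeland, I., ``Convexity Methods in Hamiltonian
Mechanics,'' Springer, 1990.

\bibitem[He22]{He22} Hedicke, J., {\it A causal characterisation of
${\rm Sp}^+_{\rm ell}(2n)$}, arXiv:2211.03707.

\bibitem[HN26]{HN26} Hedicke, J., and K.-H. Neeb, {\it Elliptic domains in
Lie groups}, Transform. Groups (2026), doi:10.1007/s00031-026-09952-4.
Numbering refers to arXiv:2410.08083.

\bibitem[Hel78]{Hel78} Helgason, S., ``Differential Geometry, Lie Groups, and
Symmetric Spaces,'' Academic Press, 1978.

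\bibitem[HHL89]{HHL89} Hilgert, J., K. H. Hofmann, and J. D. Lawson, ``Lie
Groups, Convex Cones, and Semigroups,'' Oxford University Press, 1989.

\bibitem[KW65]{KW65} Kor\'anyi, A., and J. A. Wolf, {\it Realization of
hermitian symmetric spaces as generalized half-planes}, Ann. of Math.
{\bf 81} (1965), 265--288.

\bibitem[Mi19]{Mi19} Minguzzi, E., {\it Causality theory for closed cone
structures with applications}, Rev. Math. Phys. {\bf 31} (2019), 1930001.

\bibitem[MNO23]{MNO23} Morinelli, V., K.-H. Neeb, and G. \'Olafsson,
{\it From Euler elements and $3$-gradings to non-compactly causal symmetric
spaces}, J. Lie Theory {\bf 33} (2023), 377--432.

\bibitem[Ne90]{Ne90} Neeb, K.-H., {\it Globality in semisimple Lie groups},
Ann. Inst. Fourier {\bf 40} (1990), 493--536.

\bibitem[Ne99]{Ne99} Neeb, K.-H., ``Holomorphy and Convexity in Lie Theory,''
de Gruyter, 1999.

\bibitem[Ol82]{Ol82} Ol'shanskii, G. I., {\it Invariant orderings in simple
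Lie groups. The solution to \'E.~B.~Vinberg's problem}, Funct. Anal. Appl.
{\bf 16} (1982), 311--313.

\bibitem[Ro86]{Ro86} Rouvi\`ere, F., {\it Espaces sym\'etriques et m\'ethode
de Kashiwara--Vergne}, Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986),
553--581.

\bibitem[Vi80]{Vi80} Vinberg, \'E. B., {\it Invariant convex cones and
orderings in Lie groups}, Funct. Anal. Appl. {\bf 14} (1980), 1--10.

\end{thebibliography}

\end{document}
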